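\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title{Online PROP1 with Maximum Item Value Predictions:\\
The Optimal Ratio Converges to a Constant Between 0.7 and 0.84}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider indivisible goods that arrive one at a time and must be assigned at once to one of $n$ agents. Choo et al.\ showed that knowing each agent's maximum item value (MIV) gives a $1/n$-approximation to proportionality up to one good (PROP1) against an adaptive adversary. Neoh and Teh raised the ratio to $19/30$, and Du and Sun gave an upper bound of about $0.99997$ for two agents. We give deterministic algorithms with ratio $0.65$ for every $n$, and $0.7-o(1)$ as $n$ grows. The second algorithm compares the whole distribution of the agents' slacks with a fixed reference distribution. We also show that no algorithm achieves $0.84$ for large $n$, and that the optimal ratio has a limit. This limit therefore lies in $[0.7,0.84)$. Its exact value remains open.
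\end{abstract}

\section{Introduction}

A platform that distributes impressions, computing time or donations usually has to commit to each assignment before it sees the next one. \emph{Online fair division} asks which guarantees can still be offered to every participant. A natural target is \emph{proportionality up to one good} (PROP1): after adding one good to her bundle, each of the $n$ agents should have a $1/n$ fraction of her total value.

Against an adaptive adversary, this requires information about the future. Without any, no positive approximation independent of the number of goods is possible \cite{NT,DS}. If each agent's total value is known, exact PROP1 is achievable \cite{NPT}. Choo, Fu, Khu, Neoh, Poon and Teh \cite{Choo} proposed a lighter form of information, the \emph{maximum item value} (MIV) of each agent. Their main theorem obtains $1/n$-PROP1 from it, and they asked for the optimal dependence on $n$.

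Two later papers showed that the ratio need not decay. Du and Sun \cite{DS} obtained $1/2$, and Neoh and Teh \cite{NT} obtained $19/30\approx0.633$. Du and Sun also ruled out ratios above $1-1/33152$ for two agents. To our knowledge these are the best known bounds. They leave open whether the optimal ratio tends to $1$ as $n$ grows, and whether it converges at all.

\subsection{Our Contributions and Paper Outline}

Let $\alpha_n$ be the supremum of the PROP1 ratios that deterministic online algorithms can guarantee for $n$ agents with perfect MIV predictions.

\textbf{1. A better ratio for every $n$ (Section~\ref{sec:all}).}
We show that $\alpha_n\ge0.65$ for all $n\ge2$ (Theorem~\ref{thm:all}). As in earlier work, the algorithm greedily minimizes a sum of individual potentials.

\textbf{2. Ratio $0.7-o(1)$ for many agents (Section~\ref{sec:many}).}
Our main algorithm achieves any ratio below $0.7$ once $n$ is large (Theorem~\ref{thm:many}). It maintains a family of constraints, one for each level of slack, which together protect almost all agents. The few exceptions are passed to the first algorithm, which runs on a small share of the goods. Both guarantees extend to one-sided prediction error (Corollary~\ref{cor:error}).

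\textbf{3. An upper bound, and convergence (Section~\ref{sec:upper}).}
We prove that $\alpha_n\le 8n/(9.53n-25.53)$ for $n\ge3$ (Theorem~\ref{thm:upper}) and that $\alpha_n$ converges (Theorem~\ref{thm:limit}). Hence
\[
0.7\le\lim_{n\to\infty}\alpha_n<0.84 .
\]
None of our guarantees depends on the number of goods.

\section{Preliminaries and Related Work}

Write $[n]=\{1,\dots,n\}$ and $t_+=\max\{t,0\}$. Each agent $i\in[n]$ has a nonnegative additive valuation $v_i$. When a good arrives, its values are revealed and it is irrevocably added to one bundle $A_i$. The set of goods that have arrived is $G$. The adversary is \emph{adaptive}: it chooses each good, and when to stop, after seeing all earlier assignments.

\subsection{Fairness Notion and MIV Predictions}

For $\alpha\in[0,1]$, an allocation is \emph{$\alpha$-PROP1} if every agent $i$ has $A_i=G$ or $v_i(A_i\cup\{g\})\ge\alpha v_i(G)/n$ for some $g\in G\setminus A_i$. With \emph{perfect MIV predictions}, the algorithm is told in advance the largest value $p_i$ that agent $i$ has for a good in the whole sequence. The predictions have \emph{one-sided error} $\eps$ if this largest value lies in $[(1-\eps)p_i,p_i]$.

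\subsection{Additive Guarantees}

Consider inputs with all values in $[0,1]$ and no predictions. An algorithm for $n$ agents has \emph{guarantee $(\alpha,B)$} if, after every good,
\[
v_i(A_i)+B\ge\alpha\,v_i(G)/n\qquad\text{for all }i\in[n].
\]
Guarantee $(\alpha,B)$ implies guarantee $(\theta\alpha,\theta B)$ for $\theta\in[0,1]$; we call this \emph{scaling}. Let $\beta_n$ be the supremum of the $\alpha$ for which some deterministic algorithm has guarantee $(\alpha,1)$. A long sequence of goods worth $1$ to everyone shows that $\beta_n\le1$.

\begin{lemma}\label{lem:reduce}
For $\alpha\le1$, guarantee $(\alpha,1-\alpha/n)$ yields $\alpha$-PROP1 under perfect MIV predictions. Moreover,
\[
\frac{n-1}{n}\,\beta_n\le\alpha_n\le\frac{n}{n-1}\,\beta_{n-1}.
\]
\end{lemma}
\begin{proof}
Agents with $p_i=0$ are always satisfied. Normalize the others so that $p_i=1$. As in \cite{Choo}, set aside the first good $g_i^*$ that agent $i$ values at $1$: report her value for it as $0$. The guarantee becomes
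$v_i(A_i\setminus\{g_i^*\})+1-\alpha/n\ge\alpha(v_i(G)-1)/n$, that is, $v_i(A_i\cup\{g_i^*\})\ge\alpha v_i(G)/n$. This gives $\alpha$-PROP1 whether or not $g_i^*\in A_i$. Scaling by $1-1/n$ gives the left inequality.

For the right inequality, start an $\alpha$-PROP1 algorithm with $p_i=1$ for all $i$ and a good worth $1$ to everyone. Let its recipient value all later goods at $0$, and pass any later goods she receives to another agent. Since the input may stop at any time, the other $n-1$ agents obtain guarantee $(\alpha(n-1)/n,1)$ on the later goods.
\end{proof}

Given a rate $c>0$, the \emph{slack} of agent $i$ is $x_i=1+v_i(A_i)-c\,v_i(G)$. When describing a single step, we write $v_i$ for her value for the arriving good. The step first moves every slack to $z_i=x_i-cv_i$, and then raises the recipient's slack to $z_i+v_i$.

\subsection{Other Related Work}

Benad\`e et al.\ \cite{BKPP} introduced exponential potentials and adaptive lower bounds for online envy minimization. Kahana, Segal-Halevi and Hazon \cite{KSH} bound the additive deficit from exact proportionality by a quantity that grows with time. Randomized PROP1 guarantees against non-adaptive adversaries appear in \cite{Choo,CTW,CL}, and Chen \cite{Chen} studies inaccurate predictions of total values.

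Section~\ref{sec:all} follows the approach of Neoh and Teh \cite{NT}. They compare the recipient's potential decrease with the increases of all agents, and bound the increases both individually and relative to the total potential. We interpolate continuously between bounds of these two kinds. Section~\ref{sec:many} uses two classical tools, majorization \cite{MOA} and a soft maximum over constraints in the spirit of approachability \cite{Blackwell}. The adversary of Section~\ref{sec:upper} makes progress whichever agent is chosen, as in balancing games \cite{Spencer} and in \cite{BKPP}.

\section{A Guarantee for Every Number of Agents}\label{sec:all}

In this section $\alpha=0.65$, $c=\alpha/n$ and $k=0.91$. We specify the potential through its inverse. Let
\[
f(y)=\begin{cases}
1/(ky),&0<y\le1,\\
e^{-1.5(y-1)}/k,&1\le y\le1.9,\\
K/(y-0.3)^2,&y\ge1.9,
\end{cases}
\qquad U(y)=\int_y^\infty f(t)\,dt,
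\]
where $K=1.6^2e^{-1.35}/k=0.7292\ldots$ makes $f$ continuous. Then $U$ is a decreasing bijection of $(0,\infty)$, with $U(1.9)=0.4558\ldots$ and $U(1)=0.9984\ldots<1$. The potential is $\phi=U^{-1}$. It decays exponentially on $[U(1),\infty)$ and grows like $K/s$ as $s\to0$.

\begin{algorithm}[h]
\caption{Guarantee $(0.65,\,1-0.65/n)$}\label{alg:all}
\begin{algorithmic}[1]
\State $x_i\gets1$ for all $i\in[n]$
\For{each arriving good, with values $v_1,\dots,v_n\in[0,1]$}
\State $z_i\gets x_i-cv_i$ for all $i$
\State give the good to an agent $j$ maximizing $\phi(z_j)-\phi(z_j+v_j)$
\State $x\gets z$, then $x_j\gets x_j+v_j$
\EndFor
\end{algorithmic}
\end{algorithm}

The analysis rests on an inequality about a single agent, proved in Appendix~\ref{app:all}.

\begin{lemma}\label{lem:one}
Let $n\ge2$. For every $\lambda>0$ there is $b\in[0,1]$ with the following property. If $x>c$, $v\in[0,1]$, $z=x-cv$ and $\phi(z)-\phi(z+v)\le\lambda$, then
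\[
\phi(z)-\phi(x)\le\frac\lambda n\bigl(1+b(\phi(x)-1)\bigr).
\]
\end{lemma}

\begin{theorem}\label{thm:all}
For every $n\ge2$, Algorithm~\ref{alg:all} has guarantee $(0.65,\,1-0.65/n)$. Hence $0.65$-PROP1 is achievable with perfect MIV predictions.
\end{theorem}
\begin{proof}
We maintain $\sum_i\phi(x_i)\le n$, which holds initially because $\phi(1)<1$. It implies $x_i\ge U(n)=K/(n-0.3)>c$. This is the claimed guarantee, and it also ensures $z_i>0$ in the next step.

Let $\lambda=\max_i(\phi(z_i)-\phi(z_i+v_i))$. If $\lambda=0$, no slack changes. Otherwise Lemma~\ref{lem:one} and the invariant give $\sum_i(\phi(z_i)-\phi(x_i))\le\lambda$. The assignment then lowers the potential by $\lambda$, so the invariant persists. Lemma~\ref{lem:reduce} gives the last statement.
\end{proof}

\section{Many Agents}\label{sec:many}

A single sum of potentials lets agents with large slack compensate for agents with small slack. We now limit this compensation by controlling the total shortfall below each level $a$ separately. In this section $\alpha=0.7$ and $d=0.45$.

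\subsection{The Reference Distribution}

Define $R$ on $[0,\infty)$ by $R(0)=1$ and
\[
-R'(s)=\min\{d,\ (R(s)-0.016)/2\}
\]
up to the point $L$ where $R(L)=0.3$. Keep $R$ constant afterwards. Let $\rho$ be the measure on $[0,L]$ with density $-R'$. It has mass $\alpha$, and its density is at most $d$ and nonincreasing on $[0,\infty)$. The constants are chosen for the next lemma. Full proofs of Lemmas~\ref{lem:rho} and~\ref{lem:drift} are in Appendix~\ref{app:many}.

\begin{lemma}\label{lem:rho}
\emph{(i)} $\int s\,d\rho(s)<\alpha$.
\emph{(ii)} Let $0\le x\le b\le\infty$ and $0\le t\le1$. If $t=1$ or $b-x\le2t$, then $R(b)\ge(1-t)R(x)+dt^2/2$.
\end{lemma}

Let $\mu$ place mass $\alpha/n$ at each agent's slack. We aim for
\[
\int(a-s)_+\,d\mu(s)\le H(a):=\int(a-s)_+\,d\rho(s)\qquad\text{for all }a.
\]
By Jensen's inequality and Lemma~\ref{lem:rho}(i), this holds when all slacks equal $1$. The key lemma concerns a weighted combination of these constraints, supported on levels where they are nearly tightest. If no recipient can improve the combination by more than $\lambda$, then the arriving good cannot harm it by much more than $\lambda$.

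\begin{lemma}\label{lem:drift}
For all $\eps,\zeta\in(0,1)$ there is $\delta>0$ with the following property. Let $\mu$ be a finitely supported measure of mass $\alpha$ on $\mathbb R$, and let $D_0$ be a constant such that
\[
D(a):=D_0+\int(a-s)_+\,d(\rho-\mu)(s)\ge0\qquad\text{for all }a\in\mathbb R.
\]
Let $Z\subset[0,L]$ be a finite set on which $D\le\delta$. Let $w(s)=\eps+\sum_{a\in Z}\pi_a\ind[s<a]$, where $\pi_a\ge0$ and $\sum_a\pi_a\le1$. For $\lambda>0$, define $V(s)$ by $\int_s^{s+V(s)}w=\lambda$. Then
\[
\int\min\{1,V\}\,w\,d\mu\le(1+\zeta)\lambda.
\]
\end{lemma}
\begin{proof}[Proof idea]
We bound the integrand by a function that is convex between consecutive points of $Z$. For such a function, replacing $\mu$ by $\rho$ costs almost nothing. The integral against $\rho$ is then bounded by an expression linear in $w$, and on step functions the required inequality is Lemma~\ref{lem:rho}(ii).
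\end{proof}

\subsection{Protecting Almost All Agents}

Fix $\tau\in(0,1/4]$, and set
\[
c=\frac{(1-\tau)\alpha}{n},\qquad\zeta=\frac\tau3,\qquad
\eps=\frac{\tau^4}{2(L+1/\zeta)},\qquad\eta=\frac1{\sqrt n}.
\]
Let $\mathcal L=\{jL/n:0\le j\le n\}$. The violation at level $a$ is
$E_a(x)=\sum_i(a-x_i)_+-nH(a)/\alpha$.

\begin{algorithm}[h]
\caption{Keeps almost all slacks above $-\tau$}\label{alg:many}
\begin{algorithmic}[1]
\State $x_i\gets1$ for all $i\in[n]$
\For{each arriving good, with values $v_1,\dots,v_n\in[0,1]$}
\State $z_i\gets x_i-cv_i$ for all $i$
\State let $\pi$ be the probability distribution on $\mathcal L$ with $\pi_a\propto e^{\eta E_a(z)}$
\State $W(s)\gets\eps e^{-\zeta(s-L-1)_+}+\sum_{a\in\mathcal L}\pi_a\ind[s<a]$
\State give the good to an agent $j$ maximizing $\int_{z_j}^{z_j+v_j}W$
\State $x\gets z$, then $x_j\gets x_j+v_j$
\EndFor
\end{algorithmic}
\end{algorithm}

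\begin{proposition}\label{prop:bulk}
If $n$ is sufficiently large in terms of $\tau$, then at every time in Algorithm~\ref{alg:many}, at most $\tau^3n$ agents have slack below $-\tau$.
\end{proposition}
\begin{proof}
Consider the potential
\[
\Phi(x)=\frac1\eta\ln\sum_{a\in\mathcal L}e^{\eta E_a(x)}
+\eps\sum_i\int_{x_i}^\infty e^{-\zeta(s-L-1)_+}\,ds.
\]
Initially every $E_a\le0$, so $\Phi\le\sqrt n\ln(n+1)+\tau^4n/2\le\tau^4n$ for large $n$. Also $\Phi(x)\ge E_0(x)=\sum_i(-x_i)_+$. It therefore suffices to show that $\Phi$ never increases.

Fix a step and let $\lambda=\max_i\int_{z_i}^{z_i+v_i}W$. We may assume $\lambda>0$. Jensen's inequality with respect to $\pi$ gives
\begin{equation}\label{eq:loss}
\Phi(z)-\Phi(x)\le\sum_i\int_{z_i}^{x_i}W\le c\sum_iv_iW(z_i).
\end{equation}
The assignment then lowers each $E_a$ by some $\Delta_a\in[0,1]$. The first term of $\Phi$ falls by
$-\eta^{-1}\ln\sum_a\pi_ae^{-\eta\Delta_a}\ge(1-\eta)\sum_a\pi_a\Delta_a$.
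So the assignment lowers $\Phi$ by at least $(1-\eta)\lambda$.

It remains to bound \eqref{eq:loss}. As a function of $a$, $E_a(z)$ is $n$-Lipschitz, nondecreasing for $a\le0$ and nonincreasing for $a\ge L$. Its maximum $E^*$ over $\mathbb R$ thus exceeds its maximum over $\mathcal L$ by at most $L$. Let $\mu$ place mass $\alpha/n$ at each $z_i$. Then $D(a)=(\alpha/n)(E^*-E_a(z))$ has the form required in Lemma~\ref{lem:drift}.

The entropy of $\pi$ is at most $\ln(n+1)$, so $\sum_a\pi_aE_a(z)\ge\max_{a\in\mathcal L}E_a(z)-\ln(n+1)/\eta$. Hence
\[
\sum_a\pi_aD(a)\le\delta_n^2,\qquad\text{where }\delta_n:=\sqrt{\frac{L+\sqrt n\ln(n+1)}{n}}\to0.
\]
Let $Z=\{a\in\mathcal L:D(a)\le\delta_n\}$, and define $w$ and $V$ as in Lemma~\ref{lem:drift}. By Markov's inequality, $\pi$ has mass at most $\delta_n$ outside $Z$. So $w\le W\le(1+\delta_n/\eps)w$ on $(-\infty,L+1]$.

If $z_i\le L$, it follows that $v_i\le\min\{1,V(z_i)\}$. If $z_i>L$, then $W$ falls by a factor of at most $e^\zeta$ on $[z_i,z_i+1]$, so
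\[
v_iW(z_i)\le e^\zeta\min\{\eps,\lambda\}=e^\zeta\min\{1,V(z_i)\}\,w(z_i).
\]
For large $n$, Lemma~\ref{lem:drift} now bounds \eqref{eq:loss} by
$(1-\tau)e^\zeta(1+\delta_n/\eps)(1+\zeta)\lambda$.
Since $(1-\tau)e^\zeta(1+\zeta)<1$, this is at most $(1-\eta)\lambda$ for large $n$.
\end{proof}

\subsection{Protecting Every Agent}

We reserve a small stream of goods for the remaining agents. The stream is selected by a standard derandomization.

\begin{lemma}\label{lem:route}
Consider $N$ additive valuations with values in $[0,1]$, probabilities $q_1,\dots,q_k$ summing to $1$, and $\tau\in(0,1)$. A deterministic online rule splits the goods into streams $G_1,\dots,G_k$ so that, at all times and for all $i,j$,
\[
v_i(G_j)\ge(1-\tau)q_jv_i(G)-\ln(kN)/\tau.
\]
\end{lemma}
\begin{proof}
Route each good so as to minimize $\sum_{i,j}\exp\bigl(\tau[(1-\tau)q_jv_i(G)-v_i(G_j)]\bigr)$. Under random routing with probabilities $q$, a good of value $v$ multiplies a term in expectation by
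$e^{\tau(1-\tau)q_jv}(1-q_j(1-e^{-\tau v}))$. This is at most $1$, since $1-e^{-\tau v}\ge\tau(1-\tau)v$. So the sum never exceeds its initial value $kN$.
\end{proof}

\begin{theorem}\label{thm:many}
For every $\alpha'<0.7$ and all sufficiently large $n$, a deterministic online algorithm with perfect MIV predictions guarantees $\alpha'$-PROP1 against an adaptive adversary.
\end{theorem}
\begin{proof}
We run Algorithm~\ref{alg:many} on a first stream of goods. On a second stream we run Algorithm~\ref{alg:all} with $M=\lceil\tau^3n\rceil$ places for agents. Empty places report value $0$, and goods assigned to them go to arbitrary agents.

When an agent's slack in Algorithm~\ref{alg:many} first falls below $-\tau$, she is \emph{transferred}: she takes an empty place, and reports $0$ to Algorithm~\ref{alg:many} from then on. Her slack there stays in $[-\tau-c,-\tau)$ forever. By Proposition~\ref{prop:bulk}, the places never run out.

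Write $v_i=v_i'+v_i''$, where $v_i'$ counts the goods that arrive before $i$ is transferred and $v_i''$ counts the rest. Both values are known when a good arrives. Form the two streams by applying Lemma~\ref{lem:route} to these $2n$ valuations with $(q_1,q_2)=(1-\tau,\tau)$. Let $T=\ln(4n)/\tau$. By scaling, Algorithm~\ref{alg:all} has guarantee $(\tau/2,\tau)$. Adding what agent $i$ receives from the two streams gives
\[
v_i(A_i)\ge\Bigl[c\bigl((1-\tau)^2v_i'(G)-T\bigr)-1-\tau-c\Bigr]
+\Bigl[\frac{\tau}{2M}\bigl((1-\tau)\tau v_i''(G)-T\bigr)-\tau\Bigr].
\]
For large $n$ we have $(1-\tau)\tau^2/(2M)\ge1/n$ and $cT+c+\tau T/(2M)\le\tau$. So the combined algorithm has guarantee $(0.7(1-\tau)^3,\,1+3\tau)$. Choose $\tau$ small, scale, and apply Lemma~\ref{lem:reduce}.
\end{proof}

Choo et al.\ \cite[Theorem 5.3]{Choo} convert any $\alpha$-PROP1 algorithm for perfect predictions into one with ratio $\alpha(1-\eps)/(1-\alpha\eps/n)$ under one-sided error $\eps$. This gives the following.

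\begin{corollary}\label{cor:error}
Under one-sided error $\eps\in[0,1)$, ratio $0.65(1-\eps)$ is achievable for every $n$, and ratio $(0.7-o(1))(1-\eps)$ is achievable as $n\to\infty$.
\end{corollary}

\section{An Upper Bound and the Limiting Ratio}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For $n\ge3$, we have $\alpha_n\le8n/(9.53n-25.53)$. In particular, $\alpha_n<0.84$ for all sufficiently large $n$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduce}, it suffices to show $\beta_n\le8n/(9.53n-16)$ for $n\ge2$. Let
\[
h(t)=\exp\Bigl(0.032-\frac{(t-7.43)^2}{10}\Bigr),\qquad S(y)=\int_y^{16}h(t)\,dt.
\]
The function $S$ is decreasing, and it is negative for $y>16$. In terms of the standard normal upper tail $\bar N$,
\[
S(9.53)\ge e^{0.032}\sqrt{10\pi}\,\bigl(\bar N(0.94)-\bar N(3.8)\bigr)>5.78\cdot0.1735>1.
\]
We claim that
\begin{equation}\label{eq:gauss}
\tfrac18\,t\,h(t)\le\min\{1,\ S(t-1)-S(t)\}\qquad\text{for all }t\ge0.
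\end{equation}
For the first bound, use $t/8\le e^{(t-8)/8}$ and note that $(t-8)/8-(t-7.43)^2/10$ has maximum $-0.0321875$. For the second, Jensen's inequality and $0.743+1/30<1-\ln1.25$ give
\[
\frac{S(t-1)-S(t)}{h(t)}\ge\exp\Bigl(\frac{t-7.43}{10}-\frac1{30}\Bigr)\ge1.25\,e^{t/10-1}\ge\frac t8.
\]

Suppose $\alpha>8n/(9.53n-16)$, and let $c=\alpha/n$. The adversary keeps a score $y_i\ge0$ for each agent, with $x_i\le S(y_i)$ whenever $y_i>0$. All scores start at $9.53$. In each step it sets $y_i^+=e^{c/8}y_i$ and offers the values
\[
v_i=\bigl(S(y_i)-S(y_i^+)\bigr)/c.
\]
If $y_i>0$, then $v_i$ is the average of $t\,h(t)/8$ over $[y_i,y_i^+]$ under the probability measure $8\,dt/(ct)$. By \eqref{eq:gauss}, $v_i\le1$ and $v_i\le S(y_i-1)-S(y_i^+)$. So her new slack is at most $S(y_i^+)$ if she misses the good, and at most $S(y_i-1)$ if she receives it. Her new score is $y_i^+$ or $(y_i-1)_+$, respectively. Zero scores stay zero.

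While all scores are at most $16$, their sum $Y$ grows by at least $(c/8)(Y-16)-1$ in each step. This is positive at the initial value $Y=9.53n$ and increases with $Y$. After a bounded number of steps some score exceeds $16$, and that agent has negative slack.
\end{proof}

This adversary wins against every sequence of assignments. The bound therefore also holds for randomized algorithms facing an adaptive adversary.

\begin{theorem}\label{thm:limit}
The limit $\lim_{n\to\infty}\alpha_n$ exists and lies in $[0.7,\,8/9.53]\subset[0.7,0.84)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduce} and Theorems~\ref{thm:many} and~\ref{thm:upper}, it suffices to show that $\beta_n$ converges. Let $n\ge8$, $\tau_n=\sqrt{\ln n/n}$ and $n^2\le N\le n^4$. Split $N$ agents into $k=\lceil N/n\rceil$ groups of size $n$, padding with agents who value nothing. Give each group a stream by Lemma~\ref{lem:route}, with $q_j=1/k$ and $\tau=\tau_n$. In each group run an algorithm with guarantee $(\alpha,1)$.

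Since $kn\le(1+1/n)N$ and $\ln(kN)\le8\ln n$, the result has guarantee $\bigl(\alpha(1-\tau_n)/(1+1/n),\,1+8\tau_n\bigr)$. Scaling gives $\beta_N\ge\beta_n-10\tau_n$.

For arbitrary $N\ge n^2$, repeatedly taking integer square roots gives a chain $n=N_0<\dots<N_r=N$ with $N_j^2\le N_{j+1}\le N_j^4$. Along it, $\tau_{N_{j+1}}\le\tau_{N_j}/2$. Hence $\beta_N\ge\beta_n-20\tau_n$. It follows that $\liminf_N\beta_N\ge\limsup_n\beta_n$.
\end{proof}

\section{Conclusion}

With MIV predictions, the optimal PROP1 ratio is at least $0.65$ for every number of agents and converges to a constant between $0.7$ and $0.84$. A large population therefore does not make near-exact PROP1 possible against an adaptive adversary.

We have not determined the constant, and doing so is the main open problem. The number of agents required by our proof of Theorem~\ref{thm:many} is also very large. It would be interesting to know whether $0.7$ is achievable for every $n$, and whether $\alpha_n$ is monotone.

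\appendix

\section{Omitted Proofs from Section~\ref{sec:all}}\label{app:all}

\subsection{Properties of the Potential}

The function $yf(y)$ is nonincreasing, and $(\ln\phi)'=-1/(\phi f(\phi))$. So $\phi$ is log-convex, and hence convex. For $s\ge U(1)$ we have $\phi(s)=e^{-k(s-U(1))}$. Let $\psi=1/\phi$, so that $\psi'(s)=1/(y^2f(y))$ at $y=\phi(s)$.

The log-concave function $y^2e^{-1.5(y-1)}$ equals $1$ at $y=1$ and exceeds $1.01$ at $y=1.7$. Therefore
\begin{equation}\label{eq:A1}
y^2f(y)\ge1/k\qquad\text{for }1\le y\le1.7.
\end{equation}
We next show that
\begin{equation}\label{eq:A2}
\alpha\psi'(s)\le1-\frac{\phi(s+1)}{\phi(s)}\qquad\text{whenever }y:=\phi(s)\ge1.
\end{equation}
Equivalently, $yf(y)(y-\phi(s+1))\ge\alpha$. Note that $\phi(s+1)\le e^{-ks}$, because $U(1)<1$.
\begin{itemize}
\item If $y\le1.7$, log-convexity gives $\phi(s+1)\le e^{-k}y$. Now use \eqref{eq:A1} and $(1-e^{-k})/k>0.656$.
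\item If $1.7\le y\le1.9$, then $s\ge0.455$ and $\phi(s+1)\le0.661$. The function $yf(y)(y-0.661)$ is log-concave on this interval and exceeds $0.67$ at both ends.
\item If $y\ge1.9$, put $t=y-0.3\ge1.6$. Then $ks=kK/t\ge0.66/t$, so
\[
y(1-e^{-ks})\ge(t+0.3)\bigl(0.66/t-0.22/t^2\bigr)\ge0.62.
\]
Thus $y(y-\phi(s+1))\ge y^2-y+0.62=t^2-0.4t+0.41\ge0.9t^2$, and $0.9K>\alpha$.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:one}}

Put $\lambda_0=k\alpha=0.5915$ and $\sigma=0.009$. Define
\[
\hat\lambda=\lambda\Bigl(1-\frac{\lambda_0}{n}\Bigr),\qquad
\omega=\frac{\hat\lambda}{\lambda_0},\qquad
b=\begin{cases}1,&\omega\ge1,\\[2pt] \dfrac{\sigma}{1-(1-\sigma)\omega},&\omega<1.\end{cases}
\]
Write $y=\phi(x)$, $\ell=\phi(z)-y$, $\gamma=\phi(z)-\phi(z+v)\le\lambda$ and $r=n\ell/\lambda$. We must show $r\le1+b(y-1)$, and we may assume $v>0$.

\paragraph{Case 1: $y\le1$.}
By \eqref{eq:A1} and the form of the exponential tail, $\psi'\le k/y$ wherever $y\le\phi\le1.7$. Since $1-kc>0.7>1/1.7$, moving left from $x$ by at most $c$ does not leave this range. Hence $\psi(z)\ge(1-kcv)/y$, and
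\begin{equation}\label{eq:A3}
\ell\le y\,\frac{kcv}{1-kcv},\qquad\gamma-\ell=y\bigl(1-e^{-k(1-c)v}\bigr).
\end{equation}
As $kc=\lambda_0/n$, the first bound gives $r\le y/\omega$. This settles the case $\omega\ge1$.

For $\omega<1$ we also use
\[
\Bigl(\frac{n}{1-\sigma}-1\Bigr)\frac{kcv}{1-kcv}\le1-e^{-k(1-c)v}.
\]
The left side is convex in $v$, the right side is concave, and both vanish at $0$. So it suffices to check $v=1$. With $\lambda_1=\lambda_0/(1-\sigma)$, the left side is then $1-(1-\lambda_1)/(1-kc)$. The inequality follows from $1-\lambda_1>0.403>e^{-k}$ and $1/(1-kc)\ge e^{kc}$.

By \eqref{eq:A3}, we get $\ell\le(1-\sigma)\gamma/n$. So $r\le\min\{1-\sigma,y/\omega\}$. The increasing line $1+b(y-1)$ is nonnegative at $y=0$ and equals $1-\sigma$ at $y=(1-\sigma)\omega$. It therefore lies above this minimum.

\paragraph{Case 2: $y>1$ and $\omega\ge1$.}
For $s\in[z,x]$, apply \eqref{eq:A2}, then convexity, then log-convexity:
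\[
\alpha v\psi'(s)\le v\Bigl(1-\frac{\phi(s+1)}{\phi(s)}\Bigr)\le1-\frac{\phi(s+v)}{\phi(s)}\le\frac{\gamma}{\phi(z)}.
\]
Integrating over this interval of length $cv$ gives $\psi(x)-\psi(z)\le\gamma/(n\phi(z))$. The left side equals $\ell/(y\phi(z))$. Hence $r\le y$.

\paragraph{Case 3: $y>1$ and $\omega<1$.}
We may assume $r>1$. Let $\hat f$ equal $f$ on $(0,1]$ and $e^{-1.5(t-1)}/k$ for all $t\ge1$. For $0\le u\le\lambda_0$, define
\[
M(u)=\frac1{\hat f(y)}\int_0^1\hat f(y-u\xi)\,d\xi.
\]
We first remove the dependence on $n$ by showing that
\begin{equation}\label{eq:A4}
r\le\alpha M(\hat\lambda).
\end{equation}
Let $u=\lambda-\ell$. Then $0\le u<\hat\lambda$ and $\hat\lambda-u=\ell-\lambda\lambda_0/n$. Since $(\ln\hat f)'\le-1$, we have $\hat f(y-\hat\lambda\xi)\ge\hat f(y-u\xi)e^{(\hat\lambda-u)\xi}$. Both factors on the right increase with $\xi$. Chebyshev's integral inequality and Jensen's inequality thus give $M(\hat\lambda)\ge M(u)e^{(\hat\lambda-u)/2}$.

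The ratio $f/\hat f$ is nondecreasing, and $\gamma-\ell\le u$. Therefore
\[
cv=\int_y^{y+\ell}f\ge f(y)\,\ell\,e^{-3\ell/4},\qquad
(1-c)v=\int_{y-(\gamma-\ell)}^yf\le f(y)\,u\,M(u).
\]
Eliminating $v$ yields
\[
r\le\alpha M(\hat\lambda)\cdot\frac{n-r}{n-\alpha}\cdot\exp\Bigl(\frac\ell4+\frac{\lambda\lambda_0}{2n}\Bigr).
\]
Since $r>1$, the fraction is at most $\exp(-0.35r/(n-\alpha))$. Since also $\lambda/n<\lambda_0/(n-\lambda_0)$,
\[
\frac\ell4+\frac{\lambda\lambda_0}{2n}\le\frac{r\lambda_0(1/4+\lambda_0/2)}{n-\lambda_0}<\frac{0.33r}{n-\alpha}.
\]
This proves \eqref{eq:A4}. We now bound $M(\hat\lambda)$ in two ranges of $y$.

Suppose $p:=y-1\le0.2$. Then $\alpha M(\hat\lambda)\le\alpha M(\lambda_0)=J(p)/k$, where
\[
J(p)=\tfrac23(e^{1.5p}-1)-e^{1.5p}\ln(0.4085+p).
\]
The derivative of $e^{-1.5p}(J(p)-k)$ has the sign of $2.365(0.4085+p)e^{-1.5p}-1$, which increases on $[0,0.2]$. So $e^{-1.5p}(J(p)-k)$ is largest at an endpoint. As $J(0)<0.896$ and $J(0.2)<0.904$, we get $J(p)<k$. This contradicts $r>1$.

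Hence $y>1.2$, and $y-\hat\lambda>0.6$. On $[0.6,1]$ we have $1/t\le e^{1.5(1-t)}$. It follows that
\[
\alpha M(\hat\lambda)\le\alpha\,\frac{e^{1.5\lambda_0\omega}-1}{1.5\lambda_0\omega}.
\]
The right side is convex and increasing in $\omega$. It is below $1$ at $\omega=0.9$ and below $1.047$ at $\omega=1$. So $r-1\le0.47(\omega-0.9)_+$. Finally, the quadratic $0.47(\omega-0.9)(1-0.991\omega)$ has maximum below $0.0014<0.2\sigma$. Therefore $r-1\le0.2b\le b(y-1)$. \qed

\section{Omitted Proofs from Section~\ref{sec:many}}\label{app:many}

\subsection{Proof of Lemma~\ref{lem:rho}}

Let $Y=R-0.016$. It decreases from $0.984$ to $0.284$, with $-Y'=\min\{0.45,Y/2\}$ on $[0,L]$.

For (i), changing variables gives
\[
\int s\,d\rho=\int_0^L(Y-0.284)\,ds
=\frac{0.7^2-0.616^2}{0.9}+2\Bigl(0.616-0.284\ln\frac{0.9}{0.284}\Bigr)=0.6996\ldots<0.7.
\]

For (ii), the case $t=1$ holds because $R\ge0.3>d/2$. If $b-x\le2t$, then $Y(x)\le e^tY(b)$. Using $Y(b)\ge0.284$ and $1-(1-t)e^t=\sum_{j\ge2}(j-1)t^j/j!$, we get
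\[
R(b)-(1-t)R(x)-\frac{dt^2}2\ge0.016t+0.284\bigl(1-(1-t)e^t\bigr)-0.225t^2\ge tP(t),
\]
where $P(t)=0.016-0.083t+0.284(t^2/3+t^3/8+t^4/30)$. We have $P(0.36)>2\cdot10^{-4}$, $|P'(0.36)|<10^{-3}$, and $P''>0.18$ on $[0,1]$. Hence $P>2\cdot10^{-4}-10^{-6}/(2\cdot0.18)>0$ on $[0,1]$. \qed

\subsection{Proof of Lemma~\ref{lem:drift}}

\paragraph{Step 1: small $\lambda$.}
Put $h=\eps/10$, and require $\delta\le\eps^2/200$. For $a\in Z$,
\[
\int(2h-|s-a|)_+\,d(\rho-\mu)(s)=D(a+2h)-2D(a)+D(a-2h)\ge-2\delta.
\]
Since $\rho$ has density at most $d$, this gives $\mu([a-h,a])\le4dh+2\delta/h\le0.28\eps$.

If $\lambda\le\eps h$, then $V\le\lambda/\eps\le h$ and $V(s)w(s+h)\le\lambda$. Therefore
\[
V(s)w(s)\le\lambda+\frac\lambda\eps\sum_{a\in Z}\pi_a\ind[a-h\le s<a].
\]
Integrating against $\mu$ gives at most $(0.7+0.28)\lambda$. From now on assume $\lambda>\eps^2/10$.

\paragraph{Step 2: a piecewise convex majorant.}
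The function $V$ is continuous and piecewise linear, and it is constant near $-\infty$ and near $+\infty$. Away from its breakpoints,
\[
V'(s)=\frac{w(s)}{w(s+V(s))}-1\ge0.
\]
So $V$ is nondecreasing, and it is convex on each component of $\mathbb R\setminus Z$. We construct $\tilde V\ge\min\{1,V\}$ with the same convexity property.

If $V<1$ everywhere, take $\tilde V=V$. Otherwise let $s_*$ be the least $s\ge0$ with $V(s)\ge1$. Let $p\le s_*<p'$ be consecutive points of $Z\cup\{\pm\infty\}$, and put
\[
x=\max\{0,\ p,\ 2s_*-p'\}\le s_*.
\]
\begin{itemize}
\item If $x=0$, take $\tilde V=1$ everywhere.
\item If $x=p>0$, take $\tilde V=V$ on $(-\infty,x)$ and $\tilde V=1$ on $[x,\infty)$.
\item Otherwise $s_*$ is the midpoint of $[x,p']$, and $V(s_*)=1$. Take $\tilde V=V$ on $(-\infty,x)$ and $\tilde V=1$ on $[p',\infty)$. On $[x,p')$, take the line through $(x,V(x))$ and $(s_*,1)$.
\end{itemize}
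In the last case the line lies above $V$ on $[x,s_*]$ and above $1$ afterwards. Its slope is at least the left derivative of $V$ at $x$, so convexity is preserved. On $[x,p')$, the function $w$ is constant, the density of $\rho$ is nonincreasing, and $\tilde V-1$ is nondecreasing and odd about $s_*$. Hence, in all three cases,
\begin{equation}\label{eq:B1}
\int\tilde Vw\,d\rho\le\int_0^xVw\,d\rho+\int_x^\infty w\,d\rho.
\end{equation}

\paragraph{Step 3: replacing $\mu$ by $\rho$.}
Let $\chi=\tilde Vw$. It is right-continuous, piecewise linear and constant near $\pm\infty$. So it has a finite expansion
\[
\chi(s)=\chi(\infty)+\sum_ar_a(a-s)_++\sum_{a\in Z}q_a\ind[s<a],
\]
where $r_a$ is the jump of its slope at $a$. We have $\sum_ar_a=0$. By convexity, $r_a\ge0$ for $a\notin Z$.

The function $V'+1$ is a product of two monotone functions, bounded by $2$ and $1/\eps$. The function $\tilde V$ takes values in $[0,2]$ and is assembled from at most one part of $V$, one line whose slope is that of a chord of $V$, and one constant. Finally, $w$ is monotone and at most $2$. So $\chi$ and its slope have total variation bounded in terms of $\eps$ alone. That is, $\sum|r_a|+\sum|q_a|\le C_\eps$, independently of $Z$ and $\lambda$.

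Since $D(s)-ds^2/2$ is concave, for $a\in Z$ and all real $t$ we have
$0\le D(a+t)\le\delta+tD'_-(a)+dt^2/2$.
Thus the left derivative $D'_-(a)=(\rho-\mu)((-\infty,a))$ has absolute value at most $\sqrt{2d\delta}\le\sqrt\delta$. As $\mu$ and $\rho$ have equal mass and $\sum_ar_a=0$,
\[
\int\chi\,d(\mu-\rho)=-\sum_ar_aD(a)-\sum_{a\in Z}q_aD'_-(a)\le C_\eps\sqrt\delta.
\]
Choose $\delta$ so that $C_\eps\sqrt\delta\le\zeta\eps^2/10<\zeta\lambda$. It remains to show $\int\chi\,d\rho\le\lambda$.

\paragraph{Step 4: the integral against $\rho$.}
Let $Q(s)=\int_s^{s+V(s)}(u-s)w(u)\,du\ge0$. Differentiating gives $Q'=Vw-\lambda$, which is nonnegative because $w$ is nonincreasing. Since $\rho$ has density at most $d$, for $0\le y\le y'$ we get
\begin{equation}\label{eq:B2}
\int_0^yVw\,d\rho\le\lambda(1-R(y))+d\cdot Q(y').
\end{equation}
If $V<1$ everywhere, then $Q\le\lambda V/2\le\lambda/2$. Taking $y=y'=L$ gives $\int\chi\,d\rho\le(\alpha+d/2)\lambda<\lambda$.

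Otherwise apply \eqref{eq:B2} with $y=x$ and $y'=s_*$. If $s_*>0$, then $V(s_*)=1$. If $s_*=0$, the first integral on the right of \eqref{eq:B1} vanishes. In both cases,
\begin{equation}\label{eq:B3}
\int\chi\,d\rho\le\lambda(1-R(x))+d\int_{s_*}^{s_*+1}(u-s_*)w(u)\,du+\int_x^\infty w\,d\rho.
\end{equation}
We claim that the last two terms sum to at most $R(x)\int_{s_*}^{s_*+1}w$. The claim is linear in $w$. On $[x,\infty)$, the function $w$ is a nonnegative combination of steps $\ind[s<b]$ with $p'\le b\le\infty$, so it suffices to check one step. With $t=\min\{1,b-s_*\}$, the claim reads
\[
dt^2/2+R(x)-R(b)\le tR(x).
\]
If $t<1$, then $s_*-x\le p'-s_*\le t$, and so $b-x\le2t$. The claim therefore follows from Lemma~\ref{lem:rho}(ii).

Finally, $V(s_*)\ge1$ gives $\int_{s_*}^{s_*+1}w\le\lambda$. So \eqref{eq:B3} is at most $\lambda(1-R(x))+\lambda R(x)=\lambda$. \qed

\end{document}
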